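\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finite Mordell--Weil groups over pro-$p$ extensions]{Abelian Varieties with Finitely Many Points over Maximal Pro-$p$ Extensions with Restricted Ramification}
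\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field, $p$ an odd prime, and $K_S$ the maximal pro-$p$ extension of $K$ unramified outside a finite set $S$ containing the primes above $p$. We construct a nonzero abelian variety $A/K$ with $A(K_S)$ finite in three cases: for every $K$ when $p$ is large, for every $K$ and $S$ when $p=3$, and for every $p$ and $S$ when $K/\Q$ is abelian. These fields $K_S$ are therefore not large in the sense of Pop. We also show that the Hasse principle fails over them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rational Points in Pro-$p$ Towers}

Let $K$ be a number field and $p$ an odd prime. For a set $S$ of finite primes of $K$, write $K_S$ for the maximal pro-$p$ extension of $K$ unramified outside $S$. When $S$ contains the primes above $p$, this field contains every $\Z_p$-extension of $K$ as well as the Hilbert $p$-class field tower of $K$, and its Galois group is in general not $p$-adic analytic.

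A field is \textbf{large}, or ample, if every smooth curve over it that has a rational point has infinitely many \cite{Pop}. Deciding whether a given infinite extension of $\Q$ is large is usually difficult, and the case of $\Q^{\mathrm{ab}}$ is a well-known open problem \cite{BF}. A nonzero abelian variety over a large field has infinitely many rational points. We are therefore led to ask whether there is a nonzero abelian variety $A/K$ for which $A(K_S)$ is finite.

The study of Mordell--Weil groups in such towers goes back to Mazur \cite{Ma72}. By theorems of Kato \cite{Ka} and Rohrlich \cite{Ro}, an elliptic curve over $\Q$ has a finitely generated group of points over the cyclotomic $\Z_p$-extension of an abelian field. In non-abelian towers, finiteness is known in examples where a $p$-Selmer group can be shown to vanish over the base field, while Murty and Ouyang \cite{MO} showed that Selmer groups can be unbounded in $p$-class field towers. Over an arbitrary number field, elliptic curves with trivial $p$-Selmer group were constructed for $p=2$ in \cite{MR10} and for $p=3$ in \cite{BKLS}. Mazur and Rubin \cite{MR18} have also produced infinite extensions with finitely generated Mordell--Weil group, but there the extension is chosen to suit the variety. For a general number field and $p\ge 7$, we know of no earlier example with $A(K_S)$ finite.

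We answer the question over every number field for all but finitely many $p$, and in two further cases. Let $N_S$ be the product of the rational primes lying below $S$.

\begin{thm}\label{main}
Let $K$ be a number field, $p$ an odd prime, and $S$ a finite set of primes of $K$ containing those above $p$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $p=3$;
\item[(b)] $K$ is abelian over $\Q$;
\item[(c)] $p\ge (3\log N_S)^{C}$, where $C$ is an effective constant depending only on $K$.
\end{itemize}
Then there is a nonzero abelian variety $A/K$ such that $A(K_S)$ is finite. In particular, no field between $K$ and $K_S$ is large.
\end{thm}

\begin{thm}\label{hasse}
Under the same hypotheses, there is a torsor under an abelian variety, defined over a finite extension of $K$ inside $K_S$, that has points everywhere locally and has no point over $K_S$.
\end{thm}

If $S$ consists of a fixed finite set together with the primes above $p$, then (c) holds for all large $p$. Case (a) shows that the Hilbert $3$-class field tower of a number field is never large. The same then holds for every finitely ramified $3$-adic Lie extension of a number field, such as the field generated by the $3$-power torsion of an abelian variety. Case (b) includes the maximal pro-$p$ extension of $\Q(\mu_p)$ unramified outside $p$, whether or not $p$ is regular.

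Our varieties are twists, by a character $\chi$ of order prime to $p$, of modular abelian varieties that are Eisenstein at $p$. Descent relates their Selmer groups to the class group and the units of the field cut out by $\chi$. This method is due to Mazur \cite{Ma77,Ma79}; see also \cite{Fr} and, for totally real fields, \cite{BH}. When $K$ has $r_2>0$ complex places, the units give an $r_2$-dimensional space of cohomology classes for every $\chi$. This is the contribution of the places above $p$ and $\infty$ to the Tamagawa ratio of Cassels \cite{Ca}, which Klagsbrun \cite{Kl} used at $p=2$ to bound Selmer ranks from below in a whole twist family; see \cite{KS} for lower bounds of this kind in general. We cancel it by choosing a level that is divisible by exactly $r_2$ suitable primes of $K$. The Selmer group then vanishes over $K$, and a standard fixed-point argument, as in \cite{Ma72,Gr}, carries the vanishing up the tower. Higher in the tower the cancellation no longer takes place, and the resulting lower bound for an isogenous variety gives Theorem \ref{hasse}.

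We do not settle the question for all triples $(K,S,p)$. For odd $p$, the only missing input is one quadratic extension with prescribed local behaviour and relative class number prime to $p$; see Remark \ref{rem}. We do not treat $p=2$.

\section{Selmer Groups}\label{bg}

Until the proofs of Theorems \ref{main} and \ref{hasse}, the field $K$ is totally imaginary, of degree $n=2r_2$. Let $\omega$ be the mod $p$ cyclotomic character. If $\psi$ is a character of $G_K$ with values in a finite field $\kappa$ of characteristic $p$, we write $\kappa(\psi)$ for the corresponding module and $\psi_v$ for the restriction of $\psi$ to $G_{K_v}$.

A class is \textbf{unramified} at $v$ if its restriction to inertia vanishes, and $H^1_u$ denotes the group of such local classes. We use the following facts from \cite[Chapter VII]{NSW}. If $\psi$ is unramified at $v$, then $H^1_u(K_v,\kappa(\psi))$ has dimension $1$ when $\psi_v=1$ and is zero otherwise. If in addition $v\nmid p$, it is the exact annihilator of $H^1_u(K_v,\kappa(\psi^{-1}\omega))$ under local duality. Finally, $H^1(K_v,\kappa(\psi))=0$ if $v\nmid p$ and $\psi_v\ne 1,\omega_v$.

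An \textbf{Eisenstein level} is an integer $N$ of one of the following two forms, where $\ell$ and $q$ are primes:
\begin{itemize}
\item $N=\ell$, with $\ell\equiv 1\pmod{p^2}$;
\item $N=\ell q$, with $p\ge5$, $\ell\equiv-1\pmod p$ and $q\not\equiv 0,\pm1\pmod p$.
\end{itemize}

\begin{proposition}\label{eis}
Let $N$ be an Eisenstein level. There is a semistable abelian variety $B/\Q$ with good reduction outside $N$, an action on $B$ of the ring of integers $\OO$ of a number field of degree $\dim B$, and a prime $\p\mid p$ of $\OO$ with residue field $k$, such that:
\begin{itemize}
\item[(i)] there is an exact sequence $0\to k\to B[\p]\to k(\omega)\to 0$;
\item[(ii)] the kernel of reduction modulo $p$ on $B[\p]$ is a complement to $k$;
\item[(iii)] $B[\p]$ is ramified at $\ell$ and unramified outside $p\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
There is a newform of weight $2$, trivial character and level dividing $N$ whose Hecke eigenvalues satisfy $a_r\equiv 1+r\pmod{\p}$ for all primes $r\nmid pN$, where $\p$ is a prime above $p$. For $N=\ell$ this is \cite[Proposition II.9.7]{Ma77}, since $p$ divides the numerator of $(\ell-1)/12$. For $N=\ell q$ it is a result of Ribet; see \cite{Yoo}. In that case, put $G(z)=E_2(z)-qE_2(qz)$, where $E_2$ has constant term $-1/24$. The form $G(z)+\ell G(\ell z)$ has constant term $\pm(q-1)(\ell+1)/24$ at each cusp, so it is a cuspidal eigenform modulo $p$, and its eigenvalues lift to characteristic zero.

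The $\p$-adic representation of the newform is irreducible. By Ribet's lemma \cite[Proposition 2.1]{Ri}, it has a lattice whose reduction is a nonsplit extension as in (i). Take $B$ in the isogeny class attached to the newform, with an action of the maximal order and with this lattice as its $\p$-adic Tate module. It is semistable because $N$ is squarefree.

As $p$ is odd, $\Z/p\Z$ and $\mu_p$ have unique finite flat models over $\Z_p$ \cite[Theorem 3.3.3]{Ra}. The connected-\'etale sequence then gives (ii). In particular, the sequence in (i) splits over $\Q_p$.

The class of this sequence lies in $H^1(\Q,k(\omega^{-1}))$. It can ramify at a prime $r\ne p$ only if $r^2\equiv 1\pmod p$, so it is unramified at $q$. If it were also unramified at $\ell$, then $\omega^{-1}$ would occur in $\Cl(\Q(\mu_p))\otimes\Fp$. For $p=3$ this group is trivial. For $p\ge5$, Herbrand's theorem \cite[Theorem 6.17]{Wa} would force $p$ to divide the Bernoulli number $B_2=1/6$. This proves (iii).
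\end{proof}

Now let $\chi:G_K\to\Fpbar^\times$ be a continuous character, $F$ the field it cuts out, and $\Delta=\Gal(F/K)$. The group $\Delta$ is cyclic of order $m$ prime to $p$. Let $\Sigma=\Sigma(\chi)$ be the set of finite primes $v$ with $\chi_v\neq1$. We call $\chi$ \textbf{admissible} if:
\begin{itemize}
\item[(A1)] every $v\mid p$ is unramified in $F$ and lies in $\Sigma$;
\item[(A2)] $F/K$ is ramified at two primes of different residue characteristics;
\item[(A3)] neither $\chi$ nor $\chi^{-1}$ occurs in $\Cl(F)\otimes\Fpbar$.
\end{itemize}
Let $P$ be the sum of the isotypic components of the $\Fp[\Delta]$-module $\OO_F^\times\otimes\Fp$ that correspond to $\chi$ and $\chi^{-1}$. A prime $\ell\ne p$ that is unramified in $F/\Q$ is \textbf{balanced} for $\chi$ if:
\begin{itemize}
\item[(B1)] $\omega_v=1$ for every prime $v\mid\ell$ of $K$;
\item[(B2)] $\chi_v=1$ for exactly $r_2$ of these primes;
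\item[(B3)] the map $P\to(\OO_F/\ell\OO_F)^\times\otimes\Fp$ is injective.
\end{itemize}

For $\psi=\chi^{\pm1}$, let $U(\psi)$ be the space of classes in $H^1(K,\kappa(\psi\omega))$ that are unramified outside $p$. Here $\kappa$ is any finite field containing the values of $\chi$.

\begin{lemma}\label{units}
If $\chi$ is admissible and $\ell$ is balanced for $\chi$, then the restriction map
$$U(\psi)\longrightarrow\bigoplus_{v\mid\ell}H^1_u(K_v,\kappa(\psi\omega))$$
is an isomorphism for $\psi=\chi$ and for $\psi=\chi^{-1}$.
\end{lemma}

\begin{proof}
Since $p\nmid m$, Kummer theory identifies $H^1(K,\kappa(\psi\omega))$ with $(F^\times\otimes\kappa(\psi))^\Delta$. A class is unramified at $v\nmid p$ exactly when its valuations above $v$ vanish. Its valuations above a prime $v\mid p$ always vanish, because $\psi_v\neq 1$. The group of elements of $F^\times\otimes\Fp$ with all valuations zero is an extension of $\Cl(F)[p]$ by $\OO_F^\times\otimes\Fp$. By (A3), it follows that
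$$U(\psi)=(\OO_F^\times\otimes\kappa(\psi))^\Delta=(P\otimes\kappa(\psi))^\Delta.$$
The map in the statement is thus injective by (B3).

Roots of unity contribute nothing to $U(\psi)$, since $\psi\omega$ is ramified at a prime not above $p$. Dirichlet's theorem gives $(\OO_F^\times\otimes\Q)\oplus\Q\simeq\Q[\Delta]^{r_2}$, so $U(\psi)$ has dimension $r_2$. By (B1) and (B2), so does the target.
\end{proof}

Given $B$ as in Proposition \ref{eis}, let $R=\Res_{F/K}B_F$. The ring $\OO[\Delta]$ acts on $R$, and $R[\p]$ is induced from $B[\p]$. Since $k[\Delta]$ is a product of fields, we can choose a maximal ideal $\m$ of $\OO[\Delta]$ above $\p$, with residue field $\kappa\subset\Fpbar$, such that $W=R[\m]$ is isomorphic to $B[\p]\otimes_k\kappa(\chi)$. Thus there is an exact sequence
\begin{equation}\label{seq}
0\to\kappa(\chi)\to W\to\kappa(\chi\omega)\to0.
\end{equation}
If $\pi\in\OO$ has valuation $1$ at $\p$, then $\OO[\Delta]_\m$ is a discrete valuation ring with uniformizer $\pi$. For any field $L\supset K$, the $\m$-component of the Kummer map for $\pi$ is an injection
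$$\delta:R(L)/\m R(L)\hookrightarrow H^1(L,W).$$

Suppose that $\chi$ is admissible and $v\mid p$. Then $R$ has good reduction at $v$. Let $W_v^-$ be the quotient of $W$ by the kernel of reduction. By Proposition \ref{eis}(ii), the submodule $\kappa(\chi)$ maps isomorphically onto $W^-_v$. For a finite extension $L/K$, we define the \textbf{Selmer group} $\Sel(L)$ to be the group of classes in $H^1(L,W)$ that are unramified at every prime $w\nmid p$ and have trivial image in $H^1(L_w,W^-_v)$ for every $w\mid v\mid p$.

\section{Local Conditions for Balanced Pairs}\label{local}

Call $(\chi,N)$ a \textbf{balanced pair} if $\chi$ is admissible, $N$ is an Eisenstein level, and the prime $\ell$ in $N$ is balanced for $\chi$. When $N=\ell q$, we also require that $q$ be unramified in $F/\Q$ and that $\chi_v\neq1$ and $(\chi\omega)_v\neq 1$ for every $v\mid q$. This section establishes the following vanishing result.

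\begin{proposition}\label{vanish}
Let $(\chi,N)$ be a balanced pair and let $L/K$ be a finite Galois extension inside $K_\Sigma$. Then $\Sel(L)=0$ and $R(L)_\m=0$.
\end{proposition}

We keep these hypotheses throughout the section. The extension $L/K$ and its completions are $p$-extensions, so a nontrivial character of order prime to $p$ remains nontrivial on restriction to them.

\begin{lemma}\label{kummer}
The image of $\delta:R(L)/\m R(L)\to H^1(L,W)$ lies in $\Sel(L)$.
\end{lemma}

\begin{proof}
Let $w$ be a prime of $L$ above the prime $v$ of $K$. Suppose first that $v\mid p$. If $\pi y=x$ with $x\in R(L_w)$, then the reduction of the cocycle $\sigma\mapsto\sigma y-y$ vanishes on inertia. The image of $\delta(x)$ therefore lies in $H^1_u(L_w,W_v^-)$, which is zero by (A1).

Now let $v\nmid p$. If $v\nmid N$ and $\chi$ is unramified at $v$, then $R$ has good reduction and Kummer classes are unramified. In the remaining cases put $D=R[\m^\infty]$. The group $R(L_w)$ is the product of a finite $p$-group and a group on which $p$ is invertible, so $D(L_w)$ maps onto $R(L_w)/\m R(L_w)$.

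If $\chi$ is ramified at $v$, or $v\mid q$, or $v\mid\ell$ and $\chi_v\ne1$, then both characters in (\ref{seq}) are nontrivial over $L_w$. Hence $D(L_w)=0$ and the local Kummer map is zero.

Finally, suppose that $v\mid\ell$ and $\chi_v=1$. Then $v\notin\Sigma$, so $L_w/\Q_\ell$ is unramified. Let $I$ be the inertia group. By Proposition \ref{eis}(iii), $D^I[\m]=W^I$ is one-dimensional. As $I$ acts unipotently on the Tate module, $D^I$ has positive corank, and it is therefore divisible. Every point of $D(L_w)$ can thus be divided by $\pi$ over an unramified extension.
\end{proof}

\begin{lemma}\label{base}
We have $\Sel(K)=0$.
\end{lemma}

\begin{proof}
Let $x\in\Sel(K)$. Its image $u$ in $H^1(K,\kappa(\chi\omega))$ lies in $U(\chi)$. At a prime $v\mid\ell$, the inertia invariants of $W$ are exactly $\kappa(\chi)$, so the unramified class $x_v$ is represented by a cocycle with values in $\kappa(\chi)$. Hence $u_v=0$ for every $v\mid \ell$, and Lemma \ref{units} gives $u=0$. So $x$ is the image of a class $y\in H^1(K,\kappa(\chi))$.

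If $v\mid p$, then $y_v=0$, because $\kappa(\chi)\to W_v^-$ is an isomorphism. If $v\nmid p\ell$, then $B[\p]$ is unramified at $v$, so (\ref{seq}) splits over the inertia group and $y_v$ is unramified. The reciprocity law now gives
$$\sum_{v\mid\ell}\langle y_v,u'_v\rangle=0\qquad\text{for all }u'\in U(\chi^{-1}).$$
By Lemma \ref{units}, the $u'_v$ can be arbitrary unramified classes. It follows that $y_v$ is also unramified for $v\mid\ell$. The restriction of $y$ to $F$ is then a $\Delta$-equivariant homomorphism $\Cl(F)\to\kappa(\chi)$, and it vanishes by (A3). Since $p\nmid m$, we get $y=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
Suppose that $\Sel(L)\ne0$. The $p$-group $\Gal(L/K)$ then fixes a nonzero element of $\Sel(L)$. Since $H^0(L,W)=0$, this element is the restriction of a class $x\in H^1(K,W)$. We show that $x\in\Sel(K)$.

If $v\nmid p$ is unramified in $L$, then $x$ is unramified at $v$ because the inertia groups agree. If $v\nmid p$ is ramified in $L$, then $v\in\Sigma$, and $\omega_v=1$ because $K_v$ has a ramified Galois $p$-extension. Hence $H^1(K_v,W)=0$. If $v\mid p$, then $H^0(L_w,W_v^-)=0$, so $H^1(K_v,W_v^-)\to H^1(L_w,W_v^-)$ is injective.

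Thus $x$ is a nonzero element of $\Sel(K)$, contrary to Lemma \ref{base}. So $\Sel(L)=0$, and Lemma \ref{kummer} together with Nakayama's lemma gives $R(L)_\m=0$.
\end{proof}

\section{Existence of Balanced Pairs}\label{exist}

In this section $K$ is Galois over $\Q$, with group $G$ and discriminant $D_K$. We prove the following.

\begin{proposition}\label{pairs}
Let $S$ be a finite set of primes of $K$ containing those above $p$. There is a balanced pair $(\chi,N)$ with $S\subset\Sigma(\chi)$ in each of these cases:
\begin{itemize}
\item[(a)] $p=3$;
\item[(b)] $G$ is abelian, $p\geq5$ and $p\nmid n$;
\item[(c)] $p\ge(3\log N_S)^C$, for an effective constant $C$ depending only on $K$.
\end{itemize}
\end{proposition}

We first find a level for each of two kinds of characters.

\begin{lemma}\label{quad}
Let $\chi$ be an admissible quadratic character. Suppose that some rational prime $r$ splits completely in $K$ and that $\chi$ is ramified at exactly one prime above $r$. Then $\chi$ belongs to a balanced pair.
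\end{lemma}

\begin{proof}
Extend each $\sigma\in G$ to $\overline\Q$, and let $\widetilde F$ be the compositum of $K(\mu_p)$ and the fields $\sigma F$. It is Galois over $\Q$ and abelian of degree prime to $p$ over $K$. For each $\sigma$, the inertia group in $\Gal(\widetilde F/K)$ of a suitable prime above $r$ acts nontrivially on $\sigma F$ and trivially on $\mu_p$ and on the other conjugates of $F$. Choose distinct $\sigma_1,\dots,\sigma_{r_2}\in G$. We can then find $g\in G_{K(\mu_p)}$ that acts trivially on each $\sigma_iF$ and nontrivially on $\sigma F$ for every other $\sigma\in G$.

Here $P$ has dimension $r_2$ over $\Fp$. The element $g$ defines homomorphisms
$$\lambda_i:P\to\mu_p,\qquad \lambda_i(u)=g\big(\sqrt[p]{\sigma_iu}\big)\big/\sqrt[p]{\sigma_iu}.$$
The spaces $\sigma_iP$ inject into $\widetilde F^\times\otimes\Fp$, and $\Gal(\widetilde F/K)$ acts on them through characters that differ from one another and from $\omega$. They are therefore linearly independent of one another and of the image of $\mu_p$. By Kummer theory, we can multiply $g$ by an element of $G_{\widetilde F}$ so that the $\lambda_i$ form a basis of $\Hom(P,\mu_p)$ and $g$ fixes $\mu_{p^2}$. (If the image of $\mu_p$ is trivial, then $\mu_{p^2}\subset K(\mu_p)$ and the last condition is automatic.)

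Take a finite Galois extension of $\Q$ containing $\widetilde F$, $\mu_{p^2}$ and all these $p$-th roots. By Chebotarev's theorem it has an unramified prime $\mathfrak L$, above some $\ell$, with Frobenius $g$. Then $\ell\equiv1\pmod{p^2}$ and $\ell$ splits completely in $K$, which gives (B1). The prime of $K$ below $\sigma^{-1}\mathfrak L$ splits in $F$ exactly when $\sigma$ is one of the $\sigma_i$, which gives (B2). An element $u\in P$ is a $p$-th power modulo the prime of $F$ below $\sigma_i^{-1}\mathfrak L$ exactly when $\lambda_i(u)=1$, which gives (B3). So $(\chi,\ell)$ is a balanced pair.
\end{proof}

\begin{lemma}\label{dirichlet}
Suppose that $p\ge5$ and $p\nmid n$. Let $\chi$ be an admissible character that is the restriction of a Dirichlet character of conductor prime to $pD_K$ and of even order $m>2n$. Then $\chi$ belongs to a balanced pair.
\end{lemma}

\begin{proof}
By the condition on the conductor,
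$$\Gal(F(\mu_p)/\Q)=\Gal(K(\mu_p)/\Q)\times\Delta,$$
and $\Gamma=\Gal(F/\Q)=G\times\Delta$ has order prime to $p$. Let $c$ be a complex conjugation. Dirichlet's theorem gives $(\OO_F^\times\otimes\Q)\oplus\Q\simeq\Q[\Gamma/\langle c\rangle]$. Since $p\nmid|\Gamma|$ and roots of unity do not contribute to $P$, the $\Gamma$-module $P$ embeds in $\Fp[\Gamma/\langle c\rangle]$. Taking the coefficient of the trivial coset gives a homomorphism $\lambda:P\to\mu_p$ with $\lambda(cu)=\lambda(u)$, such that the maps $u\mapsto\lambda(\gamma u)$ for $\gamma\in\Gamma$ have trivial common kernel.

Let $H=F(\mu_p,P^{1/p})$. This field is Galois over $\Q$, and $\Gal(H/F(\mu_p))=\Hom(P,\mu_p)$. The element $\iota\in\Delta$ of order $2$ acts on $P$ by inversion and fixes $\mu_p$, while $c$ inverts $\mu_p$. So $c\iota$ fixes $\lambda\in\Hom(P,\mu_p)$. Since $p$ is odd, $c\iota$ has a lift $g_0\in\Gal(H/\Q)$ of order $2$, and $g_0$ commutes with $\lambda$. Put $g=g_0\lambda$, so that $g^2=\lambda^2$.

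Let $\mathfrak L$ be an unramified prime of $H$, above some $\ell$, with Frobenius $g$. Then $\ell\equiv-1\pmod p$. There are $r_2$ primes of $K$ above $\ell$, each of norm $\ell^2$, and they split completely in $F$ because $(c\iota)^2=1$. This gives (B1) and (B2). The prime of $F$ below $\mathfrak L$ has Frobenius $\lambda^2$, so $u\in P$ is a $p$-th power modulo this prime exactly when $\lambda(u)=1$. Applying this to the conjugates of $u$ gives (B3).

It remains to choose $q$. Take $\gamma\in\Gal(K(\mu_p)/\Q)$ with $\omega(\gamma)\ne\pm1$, and let $f\le n$ be its order in $G$. Since $m>2f$, there is $d\in\Delta$ with $\chi(d)^f\ne1$ and $\chi(d)^f\omega(\gamma)^f\neq1$. If $q$ is unramified in $F(\mu_p)$ with Frobenius $(\gamma,d)$, then $(\chi,\ell q)$ is a balanced pair.
\end{proof}

In cases (a) and (b), condition (A3) comes from the next two theorems.

\begin{theorem}[Datskovsky--Wright {\cite[\S5]{DW}}]\label{DW}
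Fix finitely many finite primes $v$ of $K$ and a quadratic field extension of each $K_v$. Order the quadratic extensions $F/K$ with these completions by discriminant. Then the mean order of the $3$-torsion subgroup of the relative class group of $F/K$ is at most $2$.
\end{theorem}

\begin{theorem}[Washington \cite{Wa78}]\label{Wash}
If $r\neq p$ are primes, then the $p$-part of the class number is bounded in the cyclotomic $\Z_r$-extension of an abelian number field.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{pairs}]
(a) Choose distinct rational primes $r,r'\nmid N_S$ that split completely in $K$. Consider the quadratic extensions $F/K$ that are ramified at one chosen prime above each of $r$ and $r'$, and inert at the other primes above $r$ and at the primes of $S$. A nontrivial $3$-group has order at least $3$, so by Theorem \ref{DW} one of these extensions has relative class number prime to $3$. Its character is admissible, and Lemma \ref{quad} applies.

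(b) Choose distinct odd primes $r_0,r\nmid N_SD_K$. Let $\theta$ be the quadratic character of conductor $r_0$, let $\eta$ be a character of order $r^j$ and conductor $r^{j+1}$, and put $\chi=\theta\eta$. Then $F$ is the $j$-th layer $F_j$ of the cyclotomic $\Z_r$-extension of the abelian field $K(\theta)$.

As $r\ne p$, the $p$-class group of $F_{j-1}$ is the part of the $p$-class group of $F_j$ fixed by $\Gal(F_j/F_{j-1})$. By Theorem \ref{Wash} the two are equal for large $j$, which gives (A3). No finite prime splits completely in a cyclotomic $\Z_r$-extension, so $S\subset\Sigma$ for large $j$, and (A1) holds. The character $\chi$ is ramified above $r_0$ and $r$ and has order $2r^j$. So Lemma \ref{dirichlet} applies for large $j$.

(c) Below, $C_1$ and $C_2$ are effective constants depending only on $K$. Let $r_0$ be the least odd prime not dividing $D_K$, and let $\theta$ be the quadratic character of conductor $r_0$. Put $e=(2n)!$ and $T=4e\nu$, where $\nu$ is the number of primes dividing $N_S$. Let $r$ be the least prime that does not divide
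$$\Pi=2r_0|D_K|N_S\prod_{s\mid N_S}\prod_{j=1}^{T}(s^j-1),$$
where $s$ runs over primes. Since $\nu\le2\log N_S$, Chebyshev's estimate gives
$$r\ll\log\Pi\ll_K(\log N_S)^3,\qquad\text{so}\qquad r\le(3\log N_S)^{C_1}.$$
For $C$ large we therefore have $p>\max(3,n,r_0,r)$. We count the characters $\eta:(\Z/r\Z)^\times\to\Fpbar^\times$, of which there are $r-1$.

Each prime $s\mid N_S$ has order greater than $T$ modulo $r$, so $\eta(s)^e=1$ for a proportion at most $e/T$ of the $\eta$. Hence at least three quarters of the $\eta$ satisfy
\begin{equation}\label{eta}
\eta(s)^e\neq1\quad\text{for every prime }s\mid N_S.
\end{equation}

Let $F_1=K(\theta,\mu_r)$. Its degree $d_1$ is at most $2nr$, and its discriminant satisfies $|D_{F_1}|\le|D_{K(\theta)}|^rr^{2nr}$. Every ideal class contains an ideal of norm at most $|D_{F_1}|^{1/2}$, and there are at most $\zeta(2)^{d_1}x^2$ ideals of norm at most $x$. The class number $h$ of $F_1$ thus satisfies $\log h\le C_2\,r\log r$.

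The characters $\theta\eta$ are distinct characters of $\Gal(F_1/K)$, and at most $\log h/\log p$ characters occur in $\Cl(F_1)\otimes\Fpbar$. So the number of $\eta$ for which $\theta\eta$ or its inverse occurs there is at most
$$\frac{2C_2\,r\log r}{\log p}\le\frac{2C_1C_2}{C}\,r.$$
For $C$ large this is less than $(r-1)/2$. We can therefore choose $\eta$ satisfying (\ref{eta}) such that neither $\chi=\theta\eta$ nor $\chi^{-1}$ occurs. Since $[F_1:F]$ is prime to $p$, this gives (A3).

Let $v\in S$ lie above $s$, with residue degree $f$. If $s=r_0$, then $\chi$ is ramified at $v$. Otherwise $\chi_v=1$ would imply $\eta(s)^{2f}=1$, contrary to (\ref{eta}). So $S\subset\Sigma$, and (A1) holds. By (\ref{eta}), the order of $\eta$ exceeds $2n$. Hence $\chi$ is ramified above $r_0$ and $r$ and has even order greater than $2n$, and Lemma \ref{dirichlet} applies.
\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

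We first pass from the vanishing at $\m$ to statements about the whole field $K_\Sigma$.

\begin{proposition}\label{finite}
If $(\chi,N)$ is a balanced pair, then $R$ has a nonzero abelian subvariety $A$ over $K$ with $A(K_\Sigma)\subset A[m]$.
\end{proposition}

\begin{proof}
Let $\mathfrak P$ be the minimal prime of $\OO[\Delta]$ contained in $\m$, and let $A$ be the identity component of $R[\mathfrak P]$. It is nonzero because $\OO[\Delta]\otimes\Q$ is a product of fields acting faithfully on $R$ up to isogeny. The ring $\OO'=\OO[\Delta]/\mathfrak P$ is an order in a number field. The group $\Delta$ injects into $\OO'^\times$, since it injects into $\kappa^\times$.

For a finite Galois extension $L/K$ inside $K_\Sigma$, the group $A(L)$ is a finitely generated $\OO'$-module with $A(L)_\m=0$, by Proposition \ref{vanish}. It is therefore finite, and $A(K_\Sigma)$ is a torsion group.

Identify $R(K_\Sigma)$ with $B(K_\Sigma F)$, on which $\Delta=\Gal(K_\Sigma F/K_\Sigma)$ acts. Let $v$ be a prime that ramifies in $F/K$, with residue characteristic $s$. Then $B$ has good reduction at $s$. Since $K_\Sigma/K$ is pro-$p$ and $p\nmid m$, an inertia group above $v$ contains an element that fixes $K_\Sigma$ and has nontrivial image $d\in\Delta$. If $x\in A(K_\Sigma)$ has order prime to $s$, then inertia fixes the corresponding point of $B$, so $dx=x$. But $1+d+\dots+d^{m-1}=0$ in $\OO'$, and hence $mx=0$. By (A2) there are two choices of $s$, so $m$ kills every primary component of $A(K_\Sigma)$.
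\end{proof}

The next lower bound comes from a subgroup of multiplicative type, by the count of units against bad primes that underlies \cite{Ca,Kl}.

\begin{proposition}\label{sha}
Let $(\chi,N)$ be a balanced pair. Let $B_1$ be the quotient of $B$ by the subgroup $k\subset B[\p]$, and put $R_1=\Res_{F/K}(B_1)_F$. Let $L/K$ be a finite Galois extension inside $K_\Sigma$, with $g_\ell(L)$ primes above $\ell$. Then $\Sha(R_1/L)$ contains a $\kappa$-vector space of dimension at least $r_2[L:K]-g_\ell(L)$ that injects into $H^1(K_\Sigma,R_1)$.
\end{proposition}

\begin{proof}
The variety $B_1$ contains $k(\omega)$. The $\m$-component of the induced subgroup of $R_1$ is $Z\simeq\kappa(\chi\omega)$. The variety $R_2=R_1/Z$ is $\OO[\Delta]$-linearly isogenous to $R$, so $R_2(L)_\m$ is finite by Proposition \ref{vanish}. It is zero, because the composition factors $\chi$ and $\chi\omega$ of $R_2[\m]$ are nontrivial over $L$. Hence $H^1(L,Z)\to H^1(L,R_1)$ is injective. The same holds over every larger finite Galois extension $L'/K$ inside $K_\Sigma$, and $H^1(L,Z)\to H^1(L',Z)$ is injective because $H^0(L',Z)=0$. So $H^1(L,Z)$ injects into $H^1(K_\Sigma,R_1)$.

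By Shapiro's lemma, $H^1(L,Z)$ is the $\m$-component of $(LF)^\times\otimes k$. Let $V$ be the $\m$-component of $\OO_{LF}^\times\otimes k$. By Dirichlet's theorem it has dimension $r_2[L:K]$ over $\kappa$.

Over $\Z[1/N]$, the closure of $k(\omega)$ in the abelian scheme extending $B_1$ is $\mu_p\otimes k$, by the uniqueness of flat models used above. At a prime of $LF$ not dividing $N$, a class in $V$ therefore comes from a torsor under this abelian scheme over the local ring of integers. Such a torsor is trivial, by Lang's theorem and Hensel's lemma.

At a prime $w\mid N$ of $L$, the classes in $V$ lie in $H^1_u(L_w,Z)$. This space is zero if $w\mid q$ and has dimension at most $1$ if $w\mid\ell$. The subspace of $V$ that vanishes at all $w\mid\ell$ thus maps into $\Sha(R_1/L)$ and has the stated dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Now $K$ is an arbitrary number field. In cases (a) and (c), let $K'$ be the Galois closure of $K(\sqrt{-1})$ over $\Q$, and let $S'$ be the set of primes of $K'$ dividing $N_S$. In case (b) we may assume $p\ge5$. We then let $K'$ be the maximal subfield of $K(\sqrt{-1})$ of degree prime to $p$ over $\Q$, and $S'$ the set of primes of $K'$ dividing $2N_SD_K$.

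In every case $K'$ is totally imaginary and Galois over $\Q$, and $K_S\subset K'_{S'}$. In case (b) this inclusion holds because $K(\sqrt{-1})/K'$ is a $p$-extension unramified outside $S'$. Proposition \ref{pairs} gives a balanced pair over $K'$ with $S'\subset\Sigma$, and Proposition \ref{finite} gives a nonzero abelian variety $A'/K'$ with $A'(K'_\Sigma)$ finite.

Put $A=\Res_{KK'/K}A'_{KK'}$. Since $K_S/K$ is Galois, $A(K_S)$ is a finite product of copies of $A'(K_SK')$. This group is contained in $A'(K'_\Sigma)$, so $A(K_S)$ is finite. By Bertini's theorem, $A$ contains a smooth curve over $K$ through the origin. This curve has a rational point but only finitely many points over any field between $K$ and $K_S$, so no such field is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hasse}]
Keep the notation of the previous proof. The cyclotomic $\Z_p$-extension of $K'$ lies in $K'_\Sigma$ and has only finitely many primes above $\ell$. By Proposition \ref{sha}, over a sufficiently high layer $L$ there is an everywhere locally trivial torsor $X$ under $R_1$ with $X(K'_\Sigma)=\emptyset$. Choose a layer $K_j\subset K_S$ of the cyclotomic $\Z_p$-extension of $K$ with $L\subset K'K_j$. The Weil restriction of $X_{K'K_j}$ to $K_j$ is an everywhere locally trivial torsor under an abelian variety. A point on it over $K_S$ would give a point of $X$ over $K_SK'\subset K'_\Sigma$, so there is none.
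\end{proof}

\begin{remark}\label{rem}
The proof of case (a) uses $p=3$ only through Theorem \ref{DW}. Both theorems therefore hold for any $K$, $S$ and odd $p$, provided that $K'$ has one quadratic extension with the local behaviour prescribed there and with relative class number prime to $p$. Heuristics of Cohen--Lenstra type predict that such an extension always exists, but we cannot prove this for $p\geq5$.
\end{remark}

\begin{remark}
The set $\Sigma$ is infinite, so the proof gives more than is stated. Take $K=\Q$ and $p\ge5$ in case (b), so that $K'=\Q(\sqrt{-1})$. Then $\Sigma$ contains every prime above a rational prime $s$ with $\eta(s)\ne1$, and these $s$ have density $1-r^{-j}$. Thus, for every $\epsilon>0$, any finite set of rational primes is contained in a set $S$ of density greater than $1-\epsilon$ for which $\Q_S$ is not large.
\end{remark}

\end{document}
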